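\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Db}{D^\bullet}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}

\title{The regularized monotonicity method:\\ optimal resolution of irregular indefinite inclusions}
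\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In electrical impedance tomography, the monotonicity method locates inclusions by comparing the measured current-to-voltage map with those of test inclusions. Garde and Staboulis regularized the method for indefinite inclusions and proved that the family of accepted test inclusions has the correct set-theoretic limit. We show that the intersection of this family is nevertheless empty once the regularization parameter exceeds the noise level, and that slightly enlarging the accepted sets gives convergence in Hausdorff distance. Under a visibility condition which allows fractal boundaries and measurable contrasts of both signs, we bound the error in every dimension in terms of $\rho=h+1/\abs{\log\delta}$, where $h$ is the electrode spacing and $\delta$ the noise level. For a planar Lipschitz inclusion the bound is the largest distance from the inclusion to the level curve at height $\rho$ of its exterior Green function. For each such shape, no method can improve this bound by more than a constant factor. We also prove the conjecture of Garde and Staboulis that the invisible layer beneath the electrodes has thickness $O(h)$.
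\end{abstract}

\section{Introduction}

\emph{Electrical impedance tomography} aims at imaging the conductivity $\gamma$ of a body $\Omega\subset\R^d$ from currents and voltages on its surface. The electric potential satisfies
\[
\nabla\cdot(\gamma\nabla u)=0\quad\text{in }\Omega .
\]
The data form a Neumann-to-Dirichlet map $\Lambda(\gamma)$ in the \emph{continuum model} (CM) and a matrix in the \emph{complete electrode model} (CEM) \cite{SCI}. Often a background $\gamma_0$ is known, and one asks for the \emph{inclusion} $D$ on which $\gamma\neq\gamma_0$. It is called \emph{indefinite} if $\gamma-\gamma_0$ may take both signs.

The \emph{monotonicity method} \cite{TR,HU13} recovers the outer support $\Db$, that is, $\overline D$ with its holes filled. Suppose for instance that $\gamma_0=1$ and $\frac12\le\gamma\le2$. A test inclusion $C$ is then accepted if $\Lambda(\gamma)$ lies between $\Lambda(1+\chi_C)$ and $\Lambda(1-\frac12\chi_C)$. Under a mild sign condition, $\Db$ is the intersection of the accepted sets. Garde and Staboulis \cite{GS19} relaxed the two inequalities by a regularization parameter. Their main result \cite[Theorem~3.1]{GS19} shows that the \emph{family} of accepted sets tends to the exact family as noise and modelling error vanish. It gives no rate, and it does not assert convergence of the reconstructed shape.

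The exact method has since been extended to extreme and anisotropic inclusions \cite{CDGH,GJZ25,GJZ26}. For inexact data there are results on a fixed pixel partition \cite{HU15,HM} and on finite-dimensional classes \cite{H19}. In the plane, suitably placed small electrodes reproduce relative continuum data to high order \cite{GH}. On the side of stability, Alessandrini and Di Cristo \cite{AD} obtained the modulus $\abs{\log\delta}^{-a}$, with unspecified $a$, for regular inclusions of known constant conductivity; see \cite{CFR} for planar $L^2$ estimates. A logarithm cannot be avoided \cite{Man,DR}. We know of no Hausdorff rate for the monotonicity method, and of no sharp modulus for inclusions with unknown measurable contrast.

Our main result, Theorem~\ref{thm:main}, says that every accepted set contains $\Db$ after an explicit geometric enlargement. Under the hypotheses of \cite{GS19} this yields a convergent reconstruction. Under a scale-invariant form of those hypotheses, and for a Lipschitz background, the error is governed by
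\[
\rho=h+1/\abs{\log\delta},
\]
even if the electrodes cover only part of the boundary. In every dimension the error is $O(\rho)$ for convex or $C^{1,1}$ components, and a power of $\rho$ for Lipschitz components. Treating the electrode error as noise of size $O(h)$ would give $1/\abs{\log h}$ in place of $h$.

In the plane we determine the best possible resolution for every Lipschitz shape in a constant background (Theorem~\ref{thm:planar}). It is given by the level curves of the exterior Green function, which play a similar role in complex polynomial approximation. For a polygon with smallest exterior angle $\vartheta$, the optimal error is of order
\[
\bigl(h+1/\abs{\log\delta}\bigr)^{\min\{1,\vartheta/\pi\}},
\]
and the monotonicity method attains it. Thus an L-shape is resolved to $\sqrt\rho$ and a square to $\rho$. This agrees with the observation in \cite{GS19} that non-convex inclusions are harder to reconstruct.

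Section~\ref{sec:tests} recalls the models and the tests. Section~\ref{sec:main} contains the main result, whose quantitative part is proved in Section~\ref{sec:proof}. Section~\ref{sec:opt} treats optimality and the boundary layer conjecture of \cite[Section~4.1]{GS19}.

\subsection{Notational remarks}

We write $\norm{\cdot}_Y$ for the norm of $L^2(Y)$. Without a subscript, $\inner{\cdot,\cdot}$ and $\norm{\cdot}$ refer to $L^2(\partial\Omega)$ or to the operator norm. Positive constants $c$ and $K$ may change from line to line, and never depend on $h,\delta,\alpha,t$ or the test inclusion. For an open set $U$, let $U_s=\{x\in U:\dist(x,\partial U)>s\}$. The ball concentric with $B$ and of half its radius is $\frac12B$. Hausdorff distance is denoted by $d_H$, and $1/\abs{\log0}=0$. In the plane, $\partial w$ and $\bar\partial w$ are the complex derivatives of a function $w$.

\section{Monotonicity tests for continuum and electrode data}\label{sec:tests}

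\subsection{The measurement models}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain with connected complement, and let $\Gamma\subseteq\partial\Omega$ be open and non-empty.

For $h>0$ we consider the CEM with disjoint electrodes $E_1,\dots,E_k$ and contact impedances $z_j\geq c_*$, where $c_*>0$ is fixed. Each $E_j$ contains a surface ball of radius $c_*h$. In the spirit of \cite{Hyv,GS17}, we assume that there are disjoint extended electrodes $\tilde E_j\supseteq E_j$ of diameter at most $h$, which cover $\Gamma$ up to a null set and satisfy
\begin{equation}\label{eq:poinc}
c_*\norm{v-m_jv}_{\tilde E_j}\le h\norm{\nabla_Tv}_{\tilde E_j},\qquad v\in H^1(\partial\Omega).
\end{equation}
Here $m_jv$ is the mean of $v$ over $E_j$, and $\nabla_T$ is the tangential gradient. Let $X_h$ consist of the mean-free functions on $\partial\Omega$ that are constant on each $E_j$ and vanish elsewhere, and put
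\[
b_h(u,v)=\sum_jz_j^{-1}\int_{E_j}(u-m_ju)(v-m_jv)\,dS .
\]
The double integral formula for the $H^{1/2}(\partial\Omega)$ seminorm and the trace theorem give
\begin{equation}\label{eq:bh}
0\le b_h(v,v)\le Kh\norm{\nabla v}_\Omega^2 .
\end{equation}
The value $h=0$ stands for the CM. Then $b_0=0$, and $X_0$ consists of all mean-free $L^2$ functions vanishing outside $\Gamma$.

Let $L^\infty_+(\Omega)$ be the bounded functions with positive essential infimum. For $\sigma\in L^\infty_+(\Omega)$ and $f\in X_h$, let $u_f\in H^1(\Omega)/\R$ solve
\begin{equation}\label{eq:weak}
\int_\Omega\sigma\nabla u_f\cdot\nabla v\,dx+b_h(u_f,v)=\inner{f,v},\qquad v\in H^1(\Omega).
\end{equation}
Set $\Lambda_h(\sigma)f=P_hu_f$, where $P_h$ projects the trace orthogonally onto $X_h$. For $h>0$ this is the usual CEM, with currents $I_j=\int_{E_j}f\,dS$ and voltages $m_ju_f+z_jI_j/\abs{E_j}$. The last term is independent of $\sigma$ and cancels in all tests.

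Both models satisfy $\inner{\Lambda_h'(\sigma)[\eta]f,f}=-\int_\Omega\eta\abs{\nabla u_f}^2dx$ and the monotonicity inequalities \cite{HU13,HU15,GS17}
\begin{equation}\label{eq:mono}
\int_\Omega\frac\sigma\gamma(\gamma-\sigma)\abs{\nabla u_f}^2dx\le\inner{(\Lambda_h(\sigma)-\Lambda_h(\gamma))f,f}\le\int_\Omega(\gamma-\sigma)\abs{\nabla u_f}^2dx .
\end{equation}

\subsection{Irregular indefinite inclusions}

As in \cite{GS19}, let
\[
\gamma=\gamma_0+\kappa_+\chi_{D_+}-\kappa_-\chi_{D_-},\qquad \gamma_0,\kappa_\pm\in L^\infty_+(\Omega),
\]
where $D_\pm\subseteq\Omega$ are open and disjoint and $D=D_+\cup D_-\neq\emptyset$. We are given positive constants with $\beta^{\rm L}\le\gamma_0\le\beta^{\rm U}$, $\kappa_+\le\beta$ and $\kappa_-\le\frac{\beta}{1+\beta}\beta^{\rm L}$. Let $\A$ be the family of non-empty closed $C\subseteq\overline\Omega$ with $\R^d\setminus C$ connected. The \emph{outer support} $\Db$ is the smallest member of $\A$ containing $D$. The test operators are
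\[
T_+(C)=\Lambda_h(\gamma)-\Lambda_h(\gamma_0+\beta\chi_C),\qquad
T_-(C)=\Lambda_h(\gamma_0-\tfrac{\beta}{1+\beta}\beta^{\rm L}\chi_C)-\Lambda_h(\gamma),
\]
or their linear versions
\begin{align*}
T_+(C)&=\Lambda_h(\gamma)-\Lambda_h(\gamma_0)-\beta\Lambda_h'(\gamma_0)\chi_C,\\
T_-(C)&=\Lambda_h(\gamma_0)-\beta^{\rm U}\beta\Lambda_h'(\gamma_0)\chi_C-\Lambda_h(\gamma).
\end{align*}
Unless otherwise stated, the results apply to both choices. By \eqref{eq:mono}, $T_\pm(C)$ increases with $C$, and $T_\pm(C)\geq0$ if $D\subseteq C$. The converse is the following.

\begin{theorem}[{\cite[Theorem 2.7]{GS19}}]\label{thm:GS}
Let $h=0$ and $\Gamma=\partial\Omega$, and let $\gamma_0$ have the unique continuation property from open sets and from Cauchy data. Suppose that every neighbourhood of a point of $\partial\Db$ contains a ball which meets $\partial\Db$ and misses $D_+^\bullet$ or $D_-^\bullet$. Then $C\in\A$ contains $\Db$ if and only if $T_+(C)\ge0$ and $T_-(C)\geq0$.
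\end{theorem}

The measurement is $\Lambda_h(\gamma)+N^\delta$, with $N^\delta$ self-adjoint and $\norm{N^\delta}\le\delta$. For a regularization parameter $\alpha\in[\delta,\frac12]$, the family of \emph{accepted} sets is
\[
\M_\alpha=\{C\in\A:T_\pm(C)\pm N^\delta+\alpha\Id\ge0\text{ for both signs}\}.
\]
It contains every $C\in\A$ with $\Db\subseteq C$. Conversely, a set that passes the test with sign $\pm$ has $T_\pm(C)\ge-2\alpha\Id$. By \eqref{eq:mono} it therefore satisfies
\begin{equation}\label{eq:accept}
\norm{\nabla u_f}_{D_\pm\setminus C}^2\le K\bigl(\norm{\nabla u_f}_{C\cup D_\mp}^2+\alpha\norm f^2\bigr),\qquad f\in X_h .
\end{equation}
Here $u_f$ solves \eqref{eq:weak} with $\sigma$ the test conductivity, or with $\sigma=\gamma_0$ for the linear tests. In either case $\sigma=\gamma_0$ outside $C$.

The regularized reconstruction of \cite{GS19} is $\cap\M_\alpha$. It has to be modified, for the following reason.

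\begin{proposition}
If $\alpha>\delta$, then $\cap\M_\alpha=\emptyset$.
\end{proposition}
\begin{proof}
Given $x\in\overline\Omega$, remove from $\overline\Omega$ the open $1/n$-neighbourhood of a line through $x$. For large $n$ this leaves a set $C_n\in\A$. By \eqref{eq:mono},
\[
\inner{T_\pm(C_n)f,f}\ge\inner{T_\pm(\overline\Omega)f,f}-K\norm{\nabla u_f}^2_{\Omega\setminus C_n}\geq-K\norm{\nabla u_f}^2_{\Omega\setminus C_n},
\]
where $u_f$ belongs to a conductivity independent of $n$. The map $f\mapsto\nabla u_f$ is compact into $L^2$, so the last term tends to zero uniformly for $\norm f\le1$. Hence $x\notin C_n\in\M_\alpha$ for large $n$.
\end{proof}

\section{Convergence of the regularized reconstruction}\label{sec:main}

The tests cannot see along narrow channels. We therefore add to each accepted set the points that are hard to reach from outside. Fix $\ell,q\in(0,1)$.

If $Q\subset\mathbb C$ is a continuum with more than one point, let $\psi$ map $\{\abs\zeta>1\}$ conformally onto the unbounded component of $\mathbb C\setminus Q$, fixing $\infty$. The Green function of $Q$ is defined by $g_Q(\psi(\zeta))=\log\abs\zeta$, and is zero elsewhere. The classical distortion theorems \cite{Pom} give
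\begin{equation}\label{eq:koebe}
\frac14\le\frac{(\abs\zeta-1)\abs{\psi'(\zeta)}}{\dist(\psi(\zeta),Q)}\le4,\qquad
\abs{\psi'(\zeta)}\ge\tfrac14(1-\abs\zeta^{-2})\diam Q .
\end{equation}

\begin{definition}[Hull]
Let $C\in\A$. For $d=2$ put $\theta_C=\sup g_Q$, the supremum being over all such continua $Q\supseteq C$.

For $d\ge3$, a \emph{chain} to $x$ is a sequence of open balls $B(x_j,r_j)$, $0\le j\le m$, disjoint from $C$, with
\[
x_0\notin\Omega,\qquad x_m=x,\qquad \ell\ge r_0\ge\dots\ge r_m>0,\qquad\abs{x_{j+1}-x_j}\le r_j .
\]
Let $\theta_C(x)$ be the supremum of $q^mr_m$ over all chains to $x$, or zero if there is none.

In both cases the \emph{$t$-hull} of $C$ is $[C]_t=\{x\in\R^d:\theta_C(x)\le t\}$.
\end{definition}

A tiny component of $D$ hardly affects the data, so a uniform rate requires a quantitative hypothesis. Let $\Omega'=\overline{\Omega_{10\ell}}$.

\begin{assumption}\label{ass}
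The background $\gamma_0$ is Lipschitz, $\ell$ and $q$ are sufficiently small in terms of $\Omega$ and $\gamma_0$, and $D\subseteq\Omega'$. Moreover, there is $\mu\in(0,\frac14]$ with the following property. Whenever $r=\dist(y,\Db)\in(0,\ell]$ and $s=\mu r$, there is a curve from $y$ to a point $y'$ such that
\begin{enumerate}[(a)]
\item its $4s$-neighbourhood lies in $B(y,2r)$ and misses $D_+$ or $D_-$,
\item $\abs{D\cap B(y',s)}\ge\mu s^d$.
\end{enumerate}
\end{assumption}

Such a $\mu$ exists if $\dist(D_+,D_-)>0$ and $\abs{D\cap B(x,r)}\ge cr^d$ for $x\in\partial\Db$ and $r\le\ell$: take the segment from $y$ to a nearest point of $\Db$. This includes many fractal boundaries. The two parts may also touch, as when a Lipschitz polyhedron is divided into finitely many polyhedra of either sign.

\begin{theorem}\label{thm:main}
Let $\rho=h+1/\abs{\log\alpha}$ and $0<t\le1$. The implication
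\begin{equation}\label{eq:main}
C\in\M_\alpha\quad\Longrightarrow\quad\Db\subseteq[C]_t
\end{equation}
holds in each of the following cases.
\begin{enumerate}[(i)]
\item The hypotheses of Theorem~\ref{thm:GS} hold, and $\alpha$ is small enough in terms of $t$ and $\gamma$.
\item Assumption~\ref{ass} holds, $C\subseteq\Omega'$, and $t\ge K_0\rho$. The constant $K_0$ depends only on $\Omega$, $\Gamma$, $\gamma_0$, $c_*$, $\ell$, $q$, $\mu$, $\beta$, $\beta^{\rm L}$, $\beta^{\rm U}$ and $\inf\kappa_\pm$.
\end{enumerate}
\end{theorem}

Part (i) also covers the approximative models of \cite{GS19}. Indeed, by \cite[Theorem~3.1]{GS19} the sets they accept eventually lie in the noise-free continuum family $\M_\alpha$, for any fixed $\alpha>0$.

\begin{proof}[Proof of (i)]
Suppose that $\theta_C(x)>t$ for some $x\in\Db$. We claim that some path joins $\R^d\setminus\Omega$ to $\Db$ at distance at least $a=a(t,D)>0$ from $C$. For $d\ge3$, join the centres of a chain with $q^mr_m>t$; then $a=t/2$ works. For $d=2$, take $Q\supseteq C$ with $g_Q(x)>t$. If $\diam Q\ge\frac12\diam D$, use \eqref{eq:koebe} and the image under $\psi$ of a radial ray. Otherwise some point of $\Db$ is at distance at least $\frac14\diam D$ from the convex hull of $Q$, and a straight ray will do.

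Fix a grid of closed cubes of diameter $a/2$. Let $\tilde C$ be the outer support of the part of $\overline\Omega$ covered by the cubes that meet $C$. The path shows that $\Db\not\subseteq\tilde C$. Only finitely many sets $\tilde C$ can occur. By Theorem~\ref{thm:GS} there is thus $\lambda>0$ such that each of them violates one of the inequalities $T_\pm(\tilde C)\ge-\lambda\Id$. As $T_\pm(C)\le T_\pm(\tilde C)$, the set $C$ is rejected when $2\alpha\le\lambda$.
\end{proof}

Define the reconstruction $R_t$ and the modulus $\omega_D$ by
\[
R_t=\bigcap_{C\in\M_\alpha}[C]_t,\qquad \omega_D(t)=\sup\{\dist(x,\Db):x\in[\Db]_t\}.
\]
In case (ii) only sets $C\subseteq\Omega'$ enter the intersection. Since $\Db\in\M_\alpha$, we obtain the following.

\begin{corollary}\label{cor}
In both cases of Theorem~\ref{thm:main},
\[
\Db\subseteq R_t\subseteq[\Db]_t\qquad\text{and}\qquad d_H(R_t,\Db)\le\omega_D(t).
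\]
In case (ii), the choice $\alpha=\delta$ and $t=K_0\rho$ gives the error bound $\omega_D\bigl(K_0(h+1/\abs{\log\delta})\bigr)$.
\end{corollary}

We call $\Db$ \emph{Lipschitz} if it is a finite disjoint union of closures $D_i$ of Lipschitz domains.

\begin{proposition}\label{prop:omega}
As $t\to0$ the following hold.
\begin{enumerate}[(i)]
\item $\omega_D(t)\to0$ for every $D$.
\item If $d=2$ and $\Db$ is Lipschitz, then $\omega_D(2t)\le K\omega_D(t)$, and $\omega_D(t)$ is comparable to $\max_i\omega_i(t)$, where $\omega_i(t)=\max\{\dist(x,D_i):g_{D_i}(x)\le t\}$.
\item If $\Db$ is Lipschitz, then $\omega_D(t)\le Kt^a$ for some $a>0$. One can take $a=1$ if $\Db$ also has positive reach, for instance if its components are convex or $C^{1,1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Any $x\notin\Db$ is joined to infinity by a polygonal tube that avoids $\Db$. Take a chain in this tube, or let $Q$ be a large disc with the tube removed. This shows that $\theta_{\Db}$ has a positive lower bound near $x$. It also has one near infinity, and compactness gives the claim.

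(ii) Domain monotonicity gives $\theta_{\Db}\le\min_ig_{D_i}$. Join the $D_i$ by a tree of arcs in two ways, using disjoint systems of arcs, to obtain two continua $Q\supseteq\Db$ with connected complement. Every point is at distance at least $c$ from one of the two systems. For the corresponding $Q$, the boundary Harnack principle gives $g_Q\ge c\min_ig_{D_i}$ at that point. So $\theta_{\Db}$ is comparable to $\min_ig_{D_i}$.

By \eqref{eq:koebe} with $Q=D_i$, the logarithmic derivative of $\lambda\mapsto\dist(\psi(\lambda\zeta),D_i)$, $\abs\zeta=1$, is at most $4/(\lambda-1)$. Hence $\omega_i(2t)\le K\omega_i(t)$, and both claims follow.

(iii) Let $b=\dist(x,\Db)$ be small. Along an exterior cone there is a chain to $x$ with $m\le K\abs{\log b}$ and $r_m\ge cb$. With positive reach, $B(x,b)$ lies in an exterior ball of fixed radius, so there is a chain with $m\le K$ and $r_m=b$. This settles $d\ge3$. For $d=2$, apply Harnack's inequality to $g_{D_i}$ along the same chains and use (ii).
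\end{proof}

Near a polygonal corner $x_0$ of exterior angle $\vartheta$, the Green function is comparable to $\abs{x-x_0}^{\pi/\vartheta-1}\dist(x,\Db)$. This gives the exponent stated in the introduction.

\section{Proof of the quantitative estimate}\label{sec:proof}

We use the duality behind localized potentials \cite{Geb} and quantitative Runge approximation \cite{RS}. Two refinements are needed. Smallness must be propagated without losing any power of $\rho$, and it must be derived from electrode data alone.

\subsection{Propagation of smallness}

The first lemma rests on the frequency function of Almgren and of Garofalo and Lin \cite{GL}.

\begin{lemma}\label{lem:growth}
Let $U$ be a bounded smooth domain and $\sigma\in L^\infty_+(U)$. Suppose that, near $\overline U\setminus U_{s_0}$, the distance to $\partial U$ is smooth and $\sigma$ is Lipschitz. Let $w\in H^1(U)$ solve $\nabla\cdot(\sigma\nabla w)=0$, and put $I(s)=\int_{U_s}\sigma\abs{\nabla w}^2dx$. Then
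\[
I(s)\le K\,I(s_0)^{cs}\,I(0)^{1-cs},\qquad 0<s\le s_0 .
\]
\end{lemma}
\begin{proof}
By unique continuation we may assume $I(0)=1$ and $I(s_0)=e^{-n}$. Put $H(s)=\int_{\partial U_s}\sigma w^2dS$, and subtract a constant from $w$ so that $H(s_0)\le KI(s_0)$. As $I=\int_{\partial U_s}\sigma w\,\partial_\nu w\,dS$, we have $H>0$ and $-H'=2I+O(H)$.

Let $X$ be a smooth field that equals the outer normal on each $\partial U_s$ and is supported where $\sigma$ is Lipschitz. The divergence of $\sigma\abs{\nabla w}^2X-2\sigma(X\cdot\nabla w)\nabla w$ is $O(\abs{\nabla w}^2)$. Hence
\[
-I'=2\int_{\partial U_s}\sigma(\partial_\nu w)^2dS+O(I)\ge 2I^2/H-KI .
\]
For $\mathcal N=I/H$ this gives $-(\log I)'\ge2\mathcal N-K$ and $-(\log H)'=2\mathcal N+O(1)$. Therefore $\mathcal N(s')\le K_1\mathcal N(s)$ for $s\le s'$.

If $\mathcal N(s)\le n/(4K_1s_0)$, then $H(s)\le Ke^{n/2}H(s_0)$, and so $I(s)\le Kne^{-n/2}$. Otherwise $\mathcal N\ge cn$ on $(0,s)$, and so $I(s)\le Ke^{-cns}$.
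\end{proof}

For $\sigma=\gamma_0$ and balls of radius at most one, the constants are uniform after rescaling. In particular we have the three-ball inequality
\begin{equation}\label{eq:three}
\norm{\nabla w}_{B(x,3r/4)}\le K\norm{\nabla w}_{B(x,r/4)}^{c}\norm{\nabla w}_{B(x,r)}^{1-c}.
\end{equation}
Iterating it gives the usual H\"older propagation of smallness from a ball to any compact subset of a domain.

\begin{lemma}\label{lem:step}
There are $c_0\in(0,1)$ and $n_0$, depending only on $d$ and $\gamma_0$, with the following property. Let $\norm{\nabla w}_\Omega\le1$, and let $\nabla\cdot(\gamma_0\nabla w)=0$ in balls $B,B'\subseteq\Omega$ of radii $r,r'\le1$. Suppose that $B\cap B'$ contains a ball $B''$ of radius $r'/4$. If $\norm{\nabla w}_{\frac12B}\le e^{-n}$ and $nr'/r\ge n_0$, then $\norm{\nabla w}_{\frac12B'}\le e^{-c_0nr'/r}$.
\end{lemma}
\begin{proof}
Rescale $B$ to the unit ball and use Lemma~\ref{lem:growth} with $s_0=\frac12$ and $s=r'/(8r)$. This gives $\norm{\nabla w}_{\frac12B''}\le Ke^{-cnr'/r}$. A bounded number of applications of \eqref{eq:three} inside $B'$ gives a bound of the same form on $\frac12B'$. The factor $K$ is absorbed when $nr'/r$ is large.
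\end{proof}

\subsection{Unique continuation from electrode data}

For the rest of this section, Assumption~\ref{ass} holds and $C\subseteq\Omega'$. By increasing $\alpha$ we may assume $\rho>0$. We consider functions $w\in H^1(\Omega)$ such that
\begin{equation}\label{eq:w}
\begin{gathered}
\norm{\nabla w}_\Omega\le1,\qquad\norm{P_hw}^2\le\alpha,\\
\int_\Omega\gamma_0\nabla w\cdot\nabla v\,dx+b_h(w,v)=0\quad\text{for all $v\in H^1(\Omega)$ vanishing near }C\cup\Db .
\end{gathered}
\end{equation}
Let $S=\{x:\ell\le\dist(x,\Omega')\le6\ell\}$. This is a compact subset of the connected collar $\Omega\setminus\Omega'$.

\begin{lemma}\label{lem:elec}
If $w$ satisfies \eqref{eq:w}, then $\norm{\nabla w}_S\le Ke^{-c/\rho}$.
\end{lemma}
\begin{proof}
We use a boundary Carleman estimate of the type found in \cite{LR}, keeping track of the sign of the tangential term. Place the origin outside $\overline\Omega$ so that it has a unique nearest point $x_0$ in $\overline\Omega$, with $x_0\in\Gamma$. Let $\phi=\abs x^{-1}-\abs{x_0}^{-1}+2a$. For small $a>0$ the set $\overline\Omega\cap\{\phi\ge-a\}$ misses $\Omega'$, and it meets $\partial\Omega$ only at points of $\Gamma$ where $\partial_\nu\phi\ge c$.

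Let $u$ be smooth and supported in $\{\phi>-a\}$. Put $v=e^{\tau\phi}u$, $p=\Delta\phi+3\abs x^{-3}$, and
\[
L_1v=\Delta v+\tau^2\abs{\nabla\phi}^2v,\qquad L_2v=-2\tau\nabla\phi\cdot\nabla v-\tau pv .
\]
Then $L_1v+L_2v=e^{\tau\phi}\Delta u-3\tau\abs x^{-3}v$. Integration by parts gives
\begin{align*}
\int_\Omega L_1v\,L_2v&=\tau\int_\Omega\Bigl(2\phi''(\nabla v,\nabla v)+3\abs x^{-3}\abs{\nabla v}^2+v\nabla p\cdot\nabla v+\tau^2\abs x^{-7}v^2\Bigr)\\
&\quad+\tau\int_{\partial\Omega}\Bigl(\partial_\nu\phi\,\abs{\nabla v}^2-2\partial_\nu v\,\nabla\phi\cdot\nabla v-pv\,\partial_\nu v-\tau^2\abs{\nabla\phi}^2\partial_\nu\phi\,v^2\Bigr).
\end{align*}
The left side is at most $\norm{L_1v+L_2v}_\Omega^2$. Since $\phi''\ge-\abs x^{-3}\Id$ and $\partial_\nu\phi\ge c$, we get for $\tau\ge\tau_0$
\begin{equation}\label{eq:carl}
\tau\norm{e^{\tau\phi}\nabla u}_\Omega^2+\tau\norm{e^{\tau\phi}\nabla_Tu}^2\le K\bigl(\norm{e^{\tau\phi}\Delta u}_\Omega^2+\tau\norm{e^{\tau\phi}\partial_\nu u}^2+\tau^3\norm{e^{\tau\phi}u}^2\bigr).
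\end{equation}
By smoothing the data of the Neumann problem, \eqref{eq:carl} extends to $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$ and $\partial_\nu u\in L^2(\partial\Omega)$. Such functions have traces in $H^1(\partial\Omega)$.

Normalize $w$ to have mean zero on $\cup_jE_j$, or on $\Gamma$ if $h=0$. Then $\norm w_{H^1(\Omega)}\le K$. For $h=0$ we have $\partial_\nu w=0$ and $\norm w_\Gamma^2\le\alpha$. For $h>0$ we have
\[
\gamma_0\partial_\nu w=-\sum_jz_j^{-1}(w-m_jw)\chi_{E_j},\qquad\sum_j\abs{E_j}(m_jw)^2\le\alpha .
\]
Apply \eqref{eq:carl} with $\tau h\le1$ to $u=\chi w$, where the cut-off $\chi$ equals one on $\{\phi\ge0\}$. On that set $\abs{\Delta w}\le K\abs{\nabla w}$, so its contribution to the first term on the right can be absorbed.

The weight varies by a bounded factor on each $\tilde E_j$. Hence the set $\{\phi\le0\}$ and the extended electrodes that meet it contribute at most $K\tau^3$ to the right side. By \eqref{eq:poinc}, the remaining boundary terms are at most
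\[
K\tau^3h^2\norm{e^{\tau\phi}\nabla_Tu}^2+K\tau^3e^{4a\tau}\alpha .
\]
The first of these is absorbed if $\tau h$ is small enough. Therefore
\[
\norm{\nabla w}^2_{\Omega\cap\{\phi>a\}}\le K\tau^2\bigl(e^{-2a\tau}+e^{2a\tau}\alpha\bigr).
\]
Take $\tau=c/\rho$ with $c$ small; if this is less than $\tau_0$, the lemma is trivial. Since $\alpha\le e^{-1/\rho}$, the right side is at most $Ke^{-c/\rho}$. Propagation of smallness in $\Omega\setminus\Omega'$ completes the proof.
\end{proof}

\subsection{Reaching the inclusion}

\begin{lemma}\label{lem:touch}
Suppose that $\theta_C>t$ at some point of $\Db$, where $t\le1$ and $t/\rho$ is sufficiently large. Then there is a point $y$ with $r=\dist(y,\Db)\in(0,\ell]$ and $B(y,2r)\cap C=\emptyset$, such that every $w$ satisfying \eqref{eq:w} obeys
\[
\norm{\nabla w}_{B(y,r/2)}\le Ke^{-ct/\rho}.
\]
\end{lemma}
\begin{proof}[Proof for $d\ge3$]
We require $q\le c_0$. Take a chain to a point of $\Db$ with $q^mr_m>t$. Discard the balls before the last centre whose distance from $\Omega'$ is at least $2\ell$, and relabel. Then $B(x_0,r_0)\subseteq S$, all balls lie in $\Omega$, and still $q^mr_m>t$.

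Put $r=r_m/8$ and $B_j=B(x_j,r_j-r)$. Each $B_{j-1}\cap B_j$ contains a ball $B_j''$ of radius $r_j/2-r\geq r_j/4$. Let $i\ge1$ be the first index for which $B_i$ meets $\Db$. The balls $(1-\lambda)B_i''+\lambda B_i$ increase with $\lambda\in[0,1]$. Let $B^*$ be the largest of them that is disjoint from $\Db$, and let $B(y,r)\subseteq B^*$ be tangent to it at a point of $\partial B^*\cap\Db$. Then $r=\dist(y,\Db)$, and $B(y,2r)\subseteq B(x_i,r_i)$ misses $C$.

The balls $B_0,\dots,B_{i-1},B^*,B(y,r)$ avoid $C\cup\Db$. Denote their radii by $\varrho_0,\dots,\varrho_{i+1}\in[r,\ell]$. By Lemma~\ref{lem:elec}, $\norm{\nabla w}_{B_0}\le e^{-n}$ with $n=c/\rho$. By Lemma~\ref{lem:step} and induction, the norm of $\nabla w$ on half of the $j$th ball is at most $\exp(-c_0^jn\varrho_j/\ell)$. The lemma applies at each step because
\[
c_0^jn\varrho_{j+1}/\ell\ge q^mnr/\ell\ge ct/\rho\ge n_0,\qquad j\le i .
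\]
The bound for the last ball is the assertion.
\end{proof}

\begin{proof}[Proof for $d=2$]
Take a continuum $Q\supseteq C$ with $\max_{\Db}g_Q>t$. Replacing $Q$ by a sublevel set of $g_Q$, we may assume that the maximum equals $t$. Let it be attained at $x_*$, and put $b=\dist(x_*,Q)\le\diam\Omega$.

By \eqref{eq:koebe}, $\abs{\nabla g_Q(x_*)}$ is comparable to $t/b$. By Harnack's inequality, $\abs{\nabla^2g_Q}\le Kt/b^2$ on $B(x_*,b/2)$. Let $r=\eta b$ and $y=x_*+r\nabla g_Q(x_*)/\abs{\nabla g_Q(x_*)}$. For a small fixed $\eta$, Taylor's formula gives
\begin{equation}\label{eq:level}
g_Q>t\ \text{ on }B(y,r),\qquad c_1t\le g_Q-t\le t\ \text{ on }B(y,r/2).
\end{equation}
Thus $r=\dist(y,\Db)\le\ell$, and $B(y,2r)$ misses $Q$. The continuum $Q'=\{g_Q\le t\}$ contains $C\cup\Db$ and has Green function $(g_Q-t)_+$. By Assumption~\ref{ass}, $\diam Q'\geq c$.

In $\Omega\setminus(C\cup\Db)$ we have $\bar\partial\partial w=a\,\partial w$ with $\abs a\le K$. Extend $a$ by zero, and let $\mathcal C$ denote convolution with $1/(\pi z)$. Then $\mathcal Ca$ is bounded, and $\varphi_0=e^{-\mathcal Ca}\partial w$ is holomorphic in $\Omega\setminus(C\cup\Db)$. Let $\chi$ be a cut-off that equals one within distance $3\ell$ of $\Omega'$ and vanishes beyond distance $5\ell$. The function
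\[
\varphi=\chi\varphi_0-\mathcal C(\varphi_0\bar\partial\chi)
\]
is holomorphic in $\mathbb C\setminus Q'$. By Lemma~\ref{lem:elec}, $\abs{\varphi-\chi\varphi_0}\le Ke^{-c/\rho}/(1+\abs z)$. The mean value inequality for $\varphi_0$ now shows that $\abs\varphi\dist(\cdot,Q')$ is at most $K$ everywhere, and at most $Ke^{-c/\rho}$ outside $\Omega$.

Let $\psi$ be the exterior map of $Q'$ and put $\Theta=(\varphi\circ\psi)\psi'$. By \eqref{eq:koebe}, $\abs\Theta\le K/t$ on the circle $\log\abs\zeta=c_1t/2$. Also by \eqref{eq:koebe}, $\psi$ maps a fixed large circle outside $\Omega$, and on it $\abs\Theta\le Ke^{-c/\rho}$. Hadamard's three-circle theorem yields
\[
\abs{\Theta(\zeta)}\le Kt^{-1}e^{-ct/\rho}\qquad\text{for }c_1t\le\log\abs\zeta\le t .
\]
By \eqref{eq:koebe} and \eqref{eq:level}, it follows that $r\abs\varphi\le Ke^{-ct/\rho}$ on $B(y,r/2)$. Since $\chi=1$ there, the same bound holds for $r\abs{\nabla w}$.
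\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $C\in\M_\alpha$ and $\Db\not\subseteq[C]_t$. We must bound $t/\rho$, so we may assume that Lemma~\ref{lem:touch} applies. Take $y$ and $r$ from that lemma, and take the curve, $y'$ and $s$ from Assumption~\ref{ass}. Let $V$ be the $4s$-neighbourhood of the curve. We may assume $V\cap D_-=\emptyset$, the other case being symmetric. Put $W=D_+\cap B(y',s)$ and $Z=C\cup D_-$, so that $V\cap Z=\emptyset$.

\emph{Step 1: duality.} Let $\xi=\abs W^{-1/2}\chi_We_1$. By \eqref{eq:accept}, the functional $(\nabla u_f|_Z,\sqrt\alpha f)\mapsto\int_\Omega\xi\cdot\nabla u_f\,dx$ has norm at most $K$. Hence there are $\xi'\in L^2(Z)^d$ and $g\in X_h$, of norm at most $K$, with
\[
\int_\Omega(\xi-\xi')\cdot\nabla u_f\,dx=\sqrt\alpha\inner{g,f},\qquad f\in X_h .
\]
With $\sigma$ as in \eqref{eq:accept}, let $w$ solve
\begin{equation}\label{eq:dual}
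\int_\Omega\sigma\nabla w\cdot\nabla v\,dx+b_h(w,v)=\int_\Omega(\xi-\xi')\cdot\nabla v\,dx,\qquad v\in H^1(\Omega).
\end{equation}
Taking $v=u_f$ shows that $P_hw=\sqrt\alpha g$. So $w/K$ satisfies \eqref{eq:w}, and $\norm{\nabla w}_{B(y,r/2)}\le Ke^{-ct/\rho}$.

\emph{Step 2: $w$ is small around $W$.} Let $A=\{2s\le\abs{x-y'}\le3s\}$, and note that $\abs{y-y'}\ge r-s\ge3s$. Let $Y$ be the union of $A$ and the part of the curve before it first meets $A$. This set is connected, and $\nabla\cdot(\gamma_0\nabla w)=0$ in its $s$-neighbourhood. It is covered by at most $K\mu^{-d}$ balls of radius $s/4$ centred in $Y$, one of them at $y$. Repeated use of \eqref{eq:three} gives $\norm{\nabla w}_A\le Ke^{-ct/\rho}$.

\emph{Step 3: a lower bound.} Let $v$ solve $\nabla\cdot(\gamma_0\nabla v)=0$ in $B(y',4s)$ with boundary values $x_1-y_1'$. Then $\abs v\le4s$. The rescaled $W^{2,p}$ estimate gives $\abs{\nabla v-e_1}\le Ks\le\frac12$, since $\ell$ is small. Let $\chi$ be a cut-off supported in $B(y',3s)$, equal to one on $B(y',2s)$, with $\abs{\nabla\chi}\le K/s$. Let $w_A$ be the mean of $w$ over $A$. Test \eqref{eq:dual} with $\chi v$, and test the equation for $v$ with $\chi(w-w_A)$. With Poincar\'e's inequality on $A$, this gives
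\[
\tfrac12\abs W^{1/2}\le\int_W\xi\cdot\nabla v\,dx=\int_A\gamma_0\bigl(v\nabla w-(w-w_A)\nabla v\bigr)\cdot\nabla\chi\,dx\le Ks^{d/2}\norm{\nabla w}_A .
\]
As $\abs W\ge\mu s^d$, we conclude that $\sqrt\mu\le Ke^{-ct/\rho}$. Hence $t<K_0\rho$ for a suitable $K_0$.
\end{proof}

\section{Optimality and the boundary layer}\label{sec:opt}

Throughout this section $\gamma_0=1$. We first show that electrode potentials have frequency at most of order $1/h$.

\begin{lemma}\label{lem:freq}
Let $h>0$ be small, and let $\sigma\in L^\infty_+(\Omega)$ equal one near $\partial\Omega$. Then for all $f\in X_h$,
\begin{equation}\label{eq:freq}
h\norm f^2\le K\norm{\nabla u_f}_\Omega^2,\qquad\norm{\nabla u_f}_\Omega^2\le2\norm{\nabla u_f}^2_{\Omega_{ch}} .
\end{equation}
If $d=2$ or $\sigma\equiv1$, then also $\norm{\nabla u_f}_B\ge e^{-K/h}\norm f$ for each fixed ball $B\subset\Omega$.
\end{lemma}
\begin{proof}
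Test \eqref{eq:weak} with $v=\sum_jf|_{E_j}\chi_j$, where the $\chi_j$ are disjoint bumps of width $ch$ with traces supported in $E_j$. Then $\inner{f,v}\ge c\norm f^2$ and $\norm{\nabla v}_\Omega\le Kh^{-1/2}\norm f$. This gives the first inequality.

Consequently $\norm{\partial_\nu u_f}\le Kh^{-1/2}\norm{\nabla u_f}_\Omega$. By elliptic regularity, the same bound holds for the $H^{1/2}$ norm of $\nabla u_f$ in a fixed collar. Interpolation and Hardy's inequality in $H^{1/4}$ give $\norm{\nabla u_f}_{\Omega\setminus\Omega_s}\le K(s/h)^{1/4}\norm{\nabla u_f}_\Omega$. This proves the second inequality.

Lemma~\ref{lem:growth} with $U=\Omega$ and $s=ch$ now yields $I(s_0)\ge e^{-K/h}I(0)$. The last claim follows by H\"older propagation of smallness from $B$ to $\Omega_{s_0}$. In the plane this holds for all bounded measurable elliptic coefficients \cite{ARRV}.
\end{proof}

\subsection{The exact resolution in the plane}

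The next lemma removes exponentially small discrepancies in electrode data.

\begin{lemma}\label{lem:onto}
Let $d=2$, and let $\sigma\in L^\infty_+(\Omega)$ equal one near $\partial\Omega$. Suppose that $\sigma$ takes different constant values $\sigma_1$ on $\frac12B$ and $\sigma_2$ on $B\setminus\frac12B$, for some disc $B\Subset\Omega$. Then there is $K_2\geq1$ such that, for small $h>0$, every self-adjoint operator on $X_h$ within distance $e^{-K_2/h}$ of $\Lambda_h(\sigma)$ equals $\Lambda_h(\sigma+\eta)$ for some $\eta$ supported in $\overline B$ with $\abs\eta\le h$.
\end{lemma}
\begin{proof}
Let $B=B(0,2R)$ and allow complex $f$. Write $u_f=a_0+\sum_{n\ge1}(a_nz^n+b_n\bar z^n)$ in $\frac12B$. By the transmission conditions, in the annulus $R<\abs z<2R$ we have
\[
\partial u_f=\sum_{n\ge1}\frac n{2\sigma_2}\Bigl((\sigma_2+\sigma_1)a_nz^{n-1}-(\sigma_2-\sigma_1)b_nR^{2n}z^{-n-1}\Bigr).
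\]
By Cauchy's estimates, the maximum of $\abs{\partial u_f}$ on $\abs z=3R/2$ controls the full gradient on $B(0,R/3)$. Lemma~\ref{lem:freq} and propagation of smallness for the holomorphic function $\partial u_f$ then give
\begin{equation}\label{eq:cplx}
\norm{\partial u_f}_{B'}\ge e^{-K/h}\norm f
\end{equation}
for all complex $f$ and each fixed disc $B'$ in the annulus.

Let $(f_j)$ be a real orthonormal basis of $X_h$, and put $\varphi_j=\partial u_{f_j}$. For a real symmetric matrix $M$ of Hilbert--Schmidt norm one, let
\[
P(z,\zeta)=\sum_{i,j}M_{ij}\varphi_i(z)\overline{\varphi_j(\bar\zeta)},\qquad\text{so that}\qquad4P(z,\bar z)=\sum_{i,j}M_{ij}\nabla u_{f_i}\cdot\nabla u_{f_j}.
\]
Translate and dilate so that the closed unit disc lies in the annulus. There $\sum_j\abs{\varphi_j}^2\le K$, so $\abs P\le K$ on the unit bidisc. Let $\Delta_r$ be the bidisc of fixed radius $r\le\frac14$. Applying \eqref{eq:cplx} in each variable gives $\sup_{\Delta_r}\abs P\ge e^{-K/h}$.

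The Taylor polynomial $P_n$ of degree $n\geq1$ satisfies
\[
\sup_{\Delta_r}\abs{P-P_n}\le K(2r)^n,\qquad\sup_{\Delta_r}\abs{P_n}\le K_3^nr^{-2}\int_{\abs z<r}\abs{P_n(z,\bar z)}\,dx .
\]
The second bound combines the classical Bernstein--Walsh and Nikolskii inequalities for polynomials in two real variables, and $K_3\geq1$ is absolute. With $r=1/(4K_3)$ we get
\[
e^{-K/h}\le KK_3^n\int_{\abs z<r}\abs{P(z,\bar z)}\,dx+K2^{-n}.
\]
Taking $n$ to be a large multiple of $1/h$ shows that the integral is at least $e^{-K/h}$.

By duality, and since $\dim X_h\le K/h$, the derivative $\Lambda_h'(\sigma)$ has a linear right inverse from the self-adjoint operators to $L^\infty(B)$, of norm at most $e^{K/h}$. The second derivative of $\Lambda_h$ is bounded near $\sigma$, uniformly in $h$. The contraction mapping theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:planar}
Let $d=2$, let $\Db\subset\Omega$ be Lipschitz with $\abs{\Db\setminus D}=0$, and fix a small $\varepsilon>0$. For all small $h,\delta\ge0$ there are a homeomorphism $F$ of the plane and scalar conductivities $\gamma_1,\gamma_2$ with the following properties.
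\begin{enumerate}[(i)]
\item $F-\Id$ has Lipschitz constant at most $\varepsilon$.
\item The inclusions of $\gamma_1$ and $\gamma_2$ have parts $D_\pm$ and $F(D_\pm)$, respectively. On these parts their values lie within $\varepsilon$ of the essential range of $\gamma|_{D_\pm}$.
\item $\norm{\Lambda_h(\gamma_1)-\Lambda_h(\gamma_2)}\le\delta$, whereas
\[
d_H\bigl(\Db,F(\Db)\bigr)\ge c\,\omega_D\bigl(h+1/\abs{\log\delta}\bigr).
\]
\end{enumerate}
\end{theorem}

The two conductivities can produce the same measurement, so every method errs by at least half this distance for one of them. By Proposition~\ref{prop:omega}(ii), this matches the bound in Corollary~\ref{cor}. The proof combines Tartar's change of variables (see \cite{KV}) with homogenization, whose role in instability is known from \cite{AC}.

\begin{proof}
By changing $\gamma$ on a disc in $D$, using two values within $\varepsilon/4$ of its range, we may assume that Lemma~\ref{lem:onto} applies to $\sigma=\gamma$. We may also assume $\rho:=h+1/\abs{\log\delta}>0$. Put $n=\lceil L/\rho\rceil$, where $L$ is a large constant. Choose the component $D_i$ with the largest $\omega_i(1/n)$, and let $\Phi$ be the inverse of its exterior map.

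\emph{Step 1: the deformation.} Outside $D_i$ define
\[
p(z)=\int_\infty^z\Phi(\zeta)^{-n}\,d\zeta .
\]
This function is single-valued, and $\abs{p'}\le1$. Since $D_i$ is Lipschitz, $p$ extends to the plane with supremum and Lipschitz constant at most $K$. Let $\chi\in C_c^\infty(\Omega)$ equal one near $\Db$. On the support of $\nabla\chi$ we have $\abs p+\abs{p'}\le Ke^{-cn}$.

We have $\abs{p'}\geq1/e$ wherever $0<g_{D_i}\le1/n$. By Cauchy's estimate and the maximum principle, there is therefore $x_*\in\partial D_i$ with $\abs{p(x_*)}\ge\omega_i(1/n)/e$. Fix a small $\eta>0$. Choose $\lambda\in\mathbb C$ with $\abs\lambda\le\eta$ so that $\lambda p(x_*)$ has length $\eta\,\omega_i(1/n)/e$ and points along the axis of an exterior cone at $x_*$. Then $F=\Id+\lambda\chi p$ satisfies (i). By Proposition~\ref{prop:omega}(ii),
\[
\dist(F(x_*),\Db)\ge c\,\omega_i(1/n)\ge c\,\omega_D(\rho).
\]

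\emph{Step 2: an anisotropic competitor.} As $F$ is the identity near $\partial\Omega$, the matrix conductivity
\[
F_*\gamma=\bigl(\gamma\,F'F'^{\,T}/\det F'\bigr)\circ F^{-1}
\]
has the same data as $\gamma$; here $F'$ is the Jacobian matrix. Outside $\Db$ the map $F$ is holomorphic, except on the support of $\nabla\chi$. Hence $F_*\gamma=\Id+O(e^{-cn})$ outside $F(\Db)$. Let $A$ equal $F_*\gamma$ on $F(D)$ and $\Id$ elsewhere. Then $\norm{\Lambda_h(A)-\Lambda_h(\gamma)}\le Ke^{-cn}$, with constants independent of $L$. The eigenvalues of $A$ lie within $K\eta$ of $\gamma\circ F^{-1}$.

\emph{Step 3: a scalar competitor.} We use the following standard facts on $H$-convergence \cite[Chapter~1]{All}. It is local and metrizable, it is implied by convergence almost everywhere, and it gives convergence of fluxes regardless of boundary conditions. By compactness of the trace, it therefore implies convergence of $\Lambda_h$ in operator norm. Also, the laminate formed from the values $\lambda_2\pm\sqrt{\lambda_2(\lambda_2-\lambda_1)}$ in equal parts has effective eigenvalues $\lambda_1\le\lambda_2$, which are the harmonic and arithmetic means.

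On each of $F(D_\pm)$, approximate $A$ almost everywhere by matrices that are constant on squares and take values in its essential range there. Then laminate each square. This yields a scalar $\gamma_2$ with $\norm{\Lambda_h(\gamma_2)-\Lambda_h(A)}\le e^{-n}$. The values have moved by at most $K\sqrt\eta$, so (ii) holds for small $\eta$.

\emph{Step 4: matching the data.} For large $L$ we now have $\norm{\Lambda_h(\gamma_2)-\Lambda_h(\gamma)}\le e^{-2K_2/\rho}$. If $h\le1/\abs{\log\delta}$, this is at most $\delta$, and we take $\gamma_1=\gamma$. Otherwise it is at most $e^{-K_2/h}$, and Lemma~\ref{lem:onto} provides $\gamma_1$ satisfying (ii) with $\Lambda_h(\gamma_1)=\Lambda_h(\gamma_2)$.
\end{proof}

\subsection{Results in every dimension}

No method can improve the rate $1/\abs{\log\delta}$ on the class of inclusions with $\omega_D(t)\le Kt$. The proof uses angular oscillations, as in \cite{Man,DR}.

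\begin{proposition}
For small $\delta>0$ there are sets $G_1,G_2$ with
\[
\norm{\Lambda_h(1+\chi_{G_1})-\Lambda_h(1+\chi_{G_2})}\le\delta,\qquad d_H(G_1^\bullet,G_2^\bullet)\ge c/\abs{\log\delta},
\]
which satisfy Assumption~\ref{ass} and $\omega_{G_j}(t)\le Kt$ for $t\le c$, uniformly in $\delta$.
\end{proposition}
\begin{proof}
Let $B=B(0,2R)\subseteq\Omega'$. For a small fixed $\eta$ and large $n$, let $G_j$ be bounded by the radial graph
\[
\abs x=R+(-1)^j\frac\eta n\operatorname{Re}\Bigl(\frac{x_1+ix_2}{\abs x}\Bigr)^n .
\]
These sets are uniformly Lipschitz, their Hausdorff distance is at least $c/n$, and their closures have reach at least $1/n$. Points at distance $b\in[1/n,\ell]$ from $G_j$ are reached by chains outside $B(0,R+\eta/n)$ with $m\le K$ and $r_m\ge cb$. Closer points need two more balls along the normal. Thus $\omega_{G_j}(t)\le Kt$, using Harnack's inequality if $d=2$.

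Let $\mathcal L_j$ be the Dirichlet-to-Neumann map of $1+\chi_{G_j}$ on $B$, and $\mathcal L_0$ that of the Laplacian. The maps $\mathcal L_1,\mathcal L_2$ commute with rotation by $2\pi/n$ in the $(x_1,x_2)$-plane, and they are conjugate under rotation by $\pi/n$. Among spherical harmonics of degree less than $n/2$, they therefore couple only equal angular modes, and their bilinear forms agree.

If $\varphi$ contains only degrees at least $n/2$, its harmonic extension has exponentially small gradient on $G_j$. Hence $\norm{(\mathcal L_j-\mathcal L_0)\varphi}_{H^{-1/2}}\le Ke^{-cn}\norm\varphi_{H^{1/2}}$. Altogether, $\mathcal L_2-\mathcal L_1$ has norm at most $Ke^{-cn}$.

Finally, let $u_1,u_2$ be the two potentials for a current $f$. By \eqref{eq:weak}, the quadratic forms of the two data sets at $f$ differ by $\int_{\partial B}u_2(\mathcal L_2-\mathcal L_1)u_1\,dS$. Take $n$ to be a large multiple of $\abs{\log\delta}$.
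\end{proof}

Garde and Staboulis observed that reconstructions of $D_+$ keep a distance $d_k$ from $\partial\Omega$, and conjectured that $d_k=O(h)$. Part (i) below proves this for a ball that reaches the boundary. Part (ii) shows that such a layer does occur, and that the term $h$ in Theorem~\ref{thm:main} is needed in every dimension.

\begin{proposition}
Consider the linear tests, with $h>0$ small.
\begin{enumerate}[(i)]
\item Suppose that $D_+$ contains a ball tangent to $\partial\Omega$ at $x_0\in\Gamma\setminus\overline{D_-}$, and that $\alpha\le ch$. Then every $C$ that passes the test with sign $+$ meets $B(x_0,Kh)$.
\item Let $\gamma=1+\chi_D$ and $\beta\ge2$. Then $\overline{\Omega_{ch}}\in\M_\alpha$. If $D=B(y,R)\Subset\Omega$, then also $\overline{B(y,R-ch)}\in\M_\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Choose $f\in X_h$ supported on two electrodes in $B(x_0,3h)$, with $\norm{\nabla u_f}_\Omega=1$. Then $\norm f^2\le K/h$ by \eqref{eq:freq}. Let $\tilde u$ be harmonic with Neumann data $f$. By \eqref{eq:bh}, $\norm{\nabla(u_f-\tilde u)}_\Omega\le Kh$. The mixed second derivatives of the Neumann function of $\Omega$ are $O(\abs{x-x'}^{-d})$, and $f$ has mean zero. Hence $\abs{\nabla\tilde u(x)}\le Kh^{d/2}\abs{x-x_0}^{-d}$ for $\abs{x-x_0}\ge6h$. For $B=B(x_0,Lh)$ with $L\geq6$, this gives
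\[
\norm{\nabla u_f}_{\Omega\setminus B}^2\le K(L^{-d}+h^2).
\]
For fixed $L$ and small $h$ we have $B\cap\Omega_{ch}\subseteq D_+$ and $B\cap D_-=\emptyset$. If $C$ misses $B$, then \eqref{eq:accept} and \eqref{eq:freq} give $\frac12\le K(L^{-d}+h^2+\alpha/h)$. This is false when $L$ is large and $h$ and $\alpha/h$ are small.

(ii) By \eqref{eq:mono}, a set $C$ is accepted if $\norm{\nabla u_f}_D^2\le2\norm{\nabla u_f}_C^2$ for all $f$. The first claim thus follows from \eqref{eq:freq}. For the second, expansion in spherical harmonics shows that $\log\norm{\nabla u_f}^2_{B(y,r)}$ is convex in $\log r$. By Lemma~\ref{lem:freq}, it grows by at most $K/h$ between $R$ and a fixed larger radius. Its slope for $r\le R$ is therefore at most $K/h$, and the claim follows for small $c$.
\end{proof}

\section{Conclusions}

Intersecting the hulls of the accepted test inclusions turns the regularized monotonicity method into a convergent reconstruction of the outer support. Its error is governed by $h+1/\abs{\log\delta}$ and by how accessible the inclusion boundary is from outside. For a constant background in the plane, the bound is optimal among all methods, in both parameters and for every Lipschitz shape.

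For $d\ge3$ the optimality statements are weaker. The linear rate is optimal in $\delta$ among all methods, but in $h$ we have shown sharpness only for the monotonicity tests. The best exponent at re-entrant edges and corners is not determined here.

\end{document}
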